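# Localization for inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adjacency matrix of a supercritical generalized random graph on $N$ vertices whose weights have a bounded empirical moment of order $2+\epsilon$. Buc–d'Alché and Knowles showed that eigenvectors with $|\lambda|\gg\sqrt{\log N/\log\log N}$ are semilocalized. We prove that for $|\lambda|\ge C\sqrt{\log N}$ they are localized: every such eigenvalue is simple, and its eigenvector decays exponentially outside one ball of radius $O(\log N/\log|\lambda|)$. Moreover, a typical vertex of weight at least $C\log N$ carries two eigenvectors concentrated on that vertex and its neighbours. For power-law and exponential weights the threshold is optimal up to the constant $C$.

## 1. Introduction

**1.1. Overview.** Let $A$ be the adjacency matrix of the generalized random graph with weights $(w_x)_{x\in[N]}$, defined in Section 1.2. A vertex $x$ of large degree $D_x$ creates two approximate eigenvectors, with energies $\pm\sqrt{D_x}$. Many vertices have nearly the same degree, and we ask whether a true eigenvector stays near one of them or mixes many.

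The closest earlier result is the semilocalization theorem of Buc–d'Alché and Knowles [BK, Theorem 1.9]. Let $m_k=N^{-1}\sum_x w_x^k$, and assume $w_x\le N^{1/2-\epsilon}$, $m_1\ge N^{-\epsilon}$ and $m_2/m_1=O((\log N)^\delta)$ with $\delta<1/3$. Then, with high probability, every normalized eigenvector $\mathbf q$ with eigenvalue $\lambda$ satisfies
$$\sum_{y\in\mathcal W}\langle\mathbf q,\mathbf u_{\operatorname{sgn}\lambda}(y)\rangle^2\ \ge\ 1-\frac C{\theta^2}\frac{\log N}{\log\log N},\qquad \mathcal W=\bigl\{y:\bigl|\sqrt{D_y}-|\lambda|\bigr|\le\theta\bigr\},\tag{1.1}$$
for $\theta\le|\lambda|/2$. The vectors $\mathbf u_\pm(y)$ are orthonormal and supported within distance 2 of $y$. The resonant set $\mathcal W$ can have $N^{1-o(1)}$ elements, spread over the whole graph. Localization is obtained in [BK, Section 5] only when $\mathcal W$ is a singleton. For a power law of exponent $\alpha$, it is stated there for the top $N^{1/(2\alpha+2)}$ eigenvalues.

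For the Erdős–Rényi graph, semilocalization was proved in [ADK1], and localization at the spectral edge in [ADK2, HM]. The paper [ADK3] proves localization for the extreme $N^\mu$ eigenvalues, $\mu<1/24$, when the mean degree lies roughly between $\sqrt{\log N}$ and $\log N$. For quantum dynamics on that graph, see [ADK4].

We show that semilocalization improves to localization as soon as $|\lambda|\ge C\sqrt{\log N}$. For power-law weights this covers order $N(\log N)^{-\alpha}$ eigenvalues. We also show that the statement fails at $c\sqrt{\log N}$, where (1.1) is still effective.

As in [ADK3], we compare tunnelling amplitudes with eigenvalue spacings, and we obtain anticoncentration by resampling the graph at various depths. The main new ingredient is a closed loop of estimates on the limiting Galton–Watson tree. If the Green function is typically small, supercriticality produces fluctuations on many scales. These make the self-energy of a heavy vertex Hölder regular. Regularity yields fractional moment bounds in the spirit of [AM], which show in turn that the Green function is typically small. A continuity argument carries this loop down to exponentially small imaginary parts.

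We then derive a polynomial level spacing by the interlacing argument of [NTV], and conclude with one step of a multiscale analysis in the spirit of [FS]. Our treatment of level sets of characteristic functions follows Halász [Ha].

*Conventions and notations.* Throughout, $N$ is large. Constants $C,c$ may depend on all fixed parameters unless they are called universal. We write $B_r(x)$ and $S_r(x)$ for balls and spheres, $\mathbf q|_S$ for the restriction of a vector, and $w(S)=\sum_{x\in S}w_x$. Eigenvectors are real and normalized. An event holds with *$\nu$-high probability* if its complement has probability $O(N^{-\nu})$.

**1.2. Model and assumptions.** Let $w_x>0$ and $W=w([N])$. The graph $G$ contains each edge $\{x,y\}$ independently with probability
$$p_{xy}=\frac{w_xw_y}{W+w_xw_y}.$$
Let $\hat w$ be the size-biased weight, equal to $w_y$ with probability $w_y/W$, and put $\kappa=\mathbb E\hat w=m_2/m_1$. Fix $\epsilon\in(0,1]$, $M\ge1$ and $\rho\in(0,1)$.

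**Assumption 1.1.** $m_1\ge1/M$ and $m_{2+\epsilon}\le M$.

**Assumption 1.2.** $\mathbb E[1-e^{-\rho\hat w}]\ge\rho$.

Assumption 1.1 implies the hypotheses of [BK]. Assumption 1.2 says that the associated branching process survives with probability at least $\rho$. Since $1-e^{-u}\ge u-u^{1+\epsilon}$, it holds for some $\rho$ whenever $\kappa\ge1+c$.

**1.3. Localization.** Our main result is the following.

**Theorem 1.3 (Exponential localization).** *There is a universal constant $C_0$ with the following property. Suppose that Assumptions 1.1 and 1.2 hold, let $\nu\ge1$, and set $\lambda_*=\sqrt{C_0\nu\rho^{-1}\log N}$. There are constants $K,c>0$ such that, with $\nu$-high probability, every eigenvalue $\lambda$ with $|\lambda|\ge\lambda_*$ satisfies:*

*(i) $\lambda$ is simple and lies at distance at least $N^{-K}$ from the rest of the spectrum.*

*(ii) If $\mathbf q$ is its eigenvector and $x$ maximizes $|q_x|$, then*
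$$\bigl\|\mathbf q|_{[N]\setminus B_r(x)}\bigr\|\le N^2|\lambda|^{-cr}\qquad\text{for all }r\ge0.$$

In particular, the sum in (1.1) may be restricted to one ball of radius $C\log N/\log|\lambda|=o(\log N)$, at a cost of $N^{-\nu}$. By Lemma 3.1, this ball has at most $N^{o(1)}\max_xw_x$ vertices.

The next theorem shows that one term usually suffices, with no separation hypothesis on the weights. Put $\mathbf v_\pm(x)=2^{-1/2}(\mathbf 1_x\pm D_x^{-1/2}\mathbf 1_{S_1(x)})$.

**Theorem 1.4 (Localization at a single vertex).** *Suppose that Assumptions 1.1 and 1.2 hold, and that $w_x\ge4C_0\rho^{-1}\log N$. With probability at least $1-w_x^{-c}$, there are eigenvalues $\lambda_\pm$ with eigenvectors $\mathbf q_\pm$ such that*
$$\bigl|\lambda_\pm\mp\sqrt{w_x}\bigr|\le w_x^{1/2-c},\qquad\langle\mathbf q_\pm,\mathbf v_\pm(x)\rangle^2\ge1-w_x^{-c}.$$

The threshold in Theorem 1.3 cannot be lowered by more than a constant factor.

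**Proposition 1.5.** *Under Assumption 1.1 there is $c>0$ such that the following holds. Let $k$ be an integer with $1\ll k\le c\log N$, and suppose that at least $N^{9/10}$ weights lie in $[k,2k]$. With probability $1-o(1)$, the number $\sqrt k$ is an eigenvalue with an eigenvector that gives mass at most $N^{-1/2}$ to every connected component.*

In both examples below, the proposition applies with $k=\lfloor c'\log N\rfloor$ for small $c'$.

**Example 1.6 (Power law).** Let $w_x=c_*((N+1)/x)^{1/\alpha}$, with $\alpha>2$ and $c_*>(\alpha-2)/(\alpha-1)$. Both assumptions hold. If $1\ll n\ll N(\log N)^{-\alpha}$, then with probability $1-o(1)$ all but $o(n)$ of the top $n$ eigenvectors have the form $\pm\mathbf v_+(x)+o(1)$.

Indeed, by [BK, Theorem 5.1], the $n$-th eigenvalue exceeds the square root of the $n$-th largest degree by at most $O(\sqrt{\log N/\log\log N})$. By concentration of the degrees, it is therefore at most $(1+o(1))\sqrt{w_n}$. For any fixed $\delta>0$, Theorem 1.4 supplies distinct larger eigenvalues for all but $o(n)$ of the vertices $x\le(1-\delta)n$.

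**Example 1.7 (Exponential distribution).** Let $w_x=\alpha^{-1}\log((N+1)/x)$ with $\alpha\le1/2$. Both assumptions hold, with $\rho=1/2$. Theorem 1.4 applies to every $x\le N^{1-8C_0\alpha}$, and Theorem 1.3 covers the corresponding eigenvalues. The results are thus effective for small $\alpha$.

**Remark 1.8.** Without Assumption 1.2, the two theorems remain true for $|\lambda|\ge e^{C\sqrt{\log N}}$ and $w_x\ge e^{C\sqrt{\log N}}$, respectively. See Remark 2.4.

**Remark 1.9.** Our assumptions are stronger than those of [BK], and we do not determine the best $C_0$. Theorem 1.3 does not bound the number of resonant vertices inside the localization ball. Proposition 1.5 rests on degenerate eigenvalues, so it does not exclude a localized eigenbasis below the threshold.

**1.4. The weights.** Assumption 1.1 gives
$$W\asymp N,\qquad\mathbb E\hat w^{1+\epsilon}\le M^2,\qquad\mathbb P(\hat w\le u)\le Mu,\qquad w_{\max}:=\max_xw_x\le CN^{1/2-\epsilon/6}.\tag{1.2}$$
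In particular, $\hat w$ lies in a fixed compact subset of $(0,\infty)$ with probability at least $1/2$. We fix $a=\epsilon/7$ and $b=a/2$.

Let $f(u)=\mathbb E[1-e^{-u\hat w}]$. Jensen's inequality and Assumption 1.2 give $f(\rho/2)\ge1-\sqrt{1-\rho}\ge\rho/2+\rho^2/8$. By concavity,
$$f(u)\ge(1+\rho/4)u\qquad(0\le u\le\rho/2).\tag{1.3}$$

We also use Esseen's inequality [Es]: for a real random variable $X$ and $\delta>0$,
$$\sup_{u\in\mathbb R}\mathbb P(|X-u|\le\delta)\le C\delta\int_0^{1/\delta}|\mathbb Ee^{itX}|\,dt.\tag{1.4}$$

## 2. The Green function of the limiting tree

In the random tree $\mathcal T_w$, the root $o$ has weight $w$, and the other vertices have independent weights distributed as $\hat w$. A vertex of weight $w'$ has Poisson$(w')$ children. We write $\mathcal T$ when the root weight is also distributed as $\hat w$. The offspring mean is finite, so the adjacency operators of these trees are almost surely essentially self-adjoint [BLS, Proposition 7].

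Let $z=E+i\eta$ with $\eta>0$, and $R=(z-A)^{-1}$. For a vertex $v$, let $\sigma_v$ be the spectral measure at $v$ of the subtree of its descendants, and set $g_v=\int\sigma_v(dt)/(z-t)$. The Schur complement formula gives
$$g_v=\frac1{z-\Sigma_v},\qquad\Sigma_v=\sum_{u\text{ child of }v}g_u,\qquad R_{ov}=\prod_{u\in[o,v]}g_u.$$
Note that $\operatorname{Im}g_v<0$. Let $\mu$ be the law of $g_o$ on $\mathcal T$. On $\mathcal T_w$, the variable $\Sigma(w):=\Sigma_o$ is the sum of the points of a Poisson process of intensity $w\mu$. Hence
$$|\mathbb Ee^{it\operatorname{Re}\Sigma(w)}|=e^{-w\psi(t)},\qquad\psi(t):=\int\bigl(1-\cos(t\operatorname{Re}g)\bigr)\,\mu(dg).$$
Trees are bipartite, so $g_v(-\bar z)=-\overline{g_v(z)}$. We therefore treat positive energies throughout the paper; negative energies are handled identically.

**Proposition 2.1.** *There is a constant $C_1\ge1$, depending only on $\epsilon,M,\rho$, with the following property. Put $C_2=8C_1/b$. Given $L\ge1$, let*
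$$s=\min\{b/16,\ \epsilon/(2C_2),\ \rho/(5000L)\}.$$
*If $E\ge E_0(L,\epsilon,M,\rho)$ and $e^{-LE^2}\le\eta\le1$, then:*

*(a) $\psi(t)\ge\rho/50$ for $T_0\le t\le1/\eta$, where $T_0=\exp(C_1\log^2E)$.*

*(b) $\operatorname{Leb}\{t\in[0,T]:\psi(t)\le E^{-b}\}\le E^{C_1}T^{1-b/8}$ for $1\le T\le1/\eta$.*

*(c) On every $\mathcal T_w$ we have $\mathbb E|g_o|^s\le CE^{C_2s}$. If $w\ge E^2/100$, then $\mathbb E|\zeta-\Sigma(w)|^{-s}\le CE^{C_2s}$ whenever $\operatorname{Im}\zeta\ge\eta$.*

*(d) On every $\mathcal T_w$ we have $\mathbb E\sum_{|v|=n}|R_{ov}|^s\le wE^{1-sn/2}$ for all $n\ge1$.*

Choose constants $\beta>0$ and $d_0\in\mathbb N$ with $M^2(\beta^\epsilon+d_0^{-\epsilon})\le\rho/8$. The proposition follows from two lemmas, in which $E$ and $\eta$ are as above.

**Lemma 2.2.** *If $\mu(|g|>4/E)\le\beta$, then (a) and (b) hold.*

**Lemma 2.3.** *If (a) and (b) hold, then (c) and (d) hold, and $\mu(|g|>2/E)\le E^{-2}$.*

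*Proof of Proposition 2.1.* Let $d=\int t^2d\sigma_o$ be the degree of the root. At $\eta=1$, Chebyshev's inequality gives $|g_o|\le4/(3E)+16d/E^2$. Thus $\mu(|g|>2/E)\le24\kappa/E\le\beta$.

If $\eta'\in[\eta/2,\eta]$, then $|E+i\eta'-t|\ge|z-t|/2$ for real $t$. It follows that
$$|g_o(E+i\eta')-g_o(z)|\le|\operatorname{Im}g_o(z)|.$$
So the bound $\mu(|g|>2/E)\le\beta$ at $\eta$ implies the hypothesis of Lemma 2.2 at $\eta'$. The two lemmas restore this bound at $\eta'$, and we iterate. ∎

**2.1. Fluctuations on many scales.**

*Proof of Lemma 2.2.* A *$(\delta,\gamma)$-switch* is a symmetric measure $\pi$ on pairs $(g,g')\in\mathbb C^2$, with marginal $\pi_1\le\mu$, supported on the set
$$|g|,|g'|\le4/E,\qquad\min_\pm|g-g'\mp\delta|\le\gamma\delta.$$
The mass of a switch can always be decreased. Put $\gamma_0=\eta/E+E^{-2}$.

The trees with one and two vertices give atoms of $\mu$ at $1/z$ and $1/(z-1/z)$, each of mass at least $c$ by (1.2). They provide an $(E^{-3},C\gamma_0)$-switch of mass at least $c$.

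Now let $\pi$ be a $(\delta,\gamma)$-switch of mass $u\le\rho/2$, with $\gamma\le1/10$. Given $\hat w$, take a Poisson process of pairs with intensity $\hat w\pi$, and an independent Poisson process of single points with intensity $\hat w(\mu-\pi_1)$. Let $\Sigma$ be the sum of the single points and of the first coordinates of the pairs. Then $g=1/(z-\Sigma)$ has law $\mu$.

Exchange the coordinates of some uniformly chosen pairs, and call the new values $\Sigma'$ and $g'$. On any event invariant under this exchange, the law of $(g,g')$ is symmetric with marginal at most $\mu$. Moreover, $g-g'=gg'(\Sigma-\Sigma')$, and $gg'=E^{-2}(1+O(\gamma_0))$ if $|\Sigma|,|\Sigma'|\le C/E$. We use this construction in two ways.

*Step A.* Exchange one pair. Restrict to the event that there is at least one pair, that there are at most $d_0$ pairs and single points in total, and that all single points have modulus at most $4/E$. By the Mecke formula and (1.3), this event has probability at least
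$$f(u)-\mathbb E\bigl[u\hat w\bigl((\beta\hat w)^\epsilon+(\hat w/d_0)^\epsilon\bigr)\bigr]\ge(1+\rho/8)u.$$
We obtain an $(E^{-2}\delta,\gamma+C\gamma_0)$-switch of at least this mass.

*Step B.* Exchange two pairs. Restrict to the event that there are exactly two pairs, no single point, and that the real parts of the two differences have the same sign. We obtain a $(2E^{-2}\delta,\gamma+C\gamma_0)$-switch of mass $\mathbb E[\hat w^2e^{-\hat w}]u^2/4\ge cu^2$.

After the initial switch, and after each Step B applied at mass $\rho/2$, boundedly many Steps A bring the mass back to $\rho/2$. Hence there is a constant $k_1$ such that, for integers $j\ge0$ and $k$ with
$$k_1(j+1)\le k\le1+\log(1/\eta)/\log E,$$
there is a switch of mass $\rho/2$ with $\delta=2^jE^{-2k-1}$ and $\gamma\le Ck\gamma_0$. In this range $Ck\gamma_0\le C/E+CL/\log E\le1/10$.

We have $1-\cos(u-u')\le2(1-\cos u)+2(1-\cos u')$, and $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$. Integrating against the switch therefore gives
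$$\psi(t)\ge\frac{\rho}{50}(t\delta)^2\qquad(0\le t\delta\le2).\tag{2.1}$$

To prove (a), take the least $k$ with $E^{-2k-1}\le1/t$, and then $j\le2\log_2E+1$ with $t\delta\in[1,2]$. The condition $k\ge k_1(j+1)$ holds for $t\ge T_0$ if $C_1$ is large.

To prove (b), let $S=\{t:\psi(t)\le E^{-b}\}$. If $t,t'\in S$, then $\psi(t-t')\le4E^{-b}$. By (2.1) with $j=0$ and $k\ge k_1$, the part of $S$ in any interval of length $E^{2k+1}$ has diameter at most $E^{2k+1-b/3}$.

Let $V_k$ be the supremum of the measure of $S$ in such an interval. Then $V_k\le E^{2-b/4}V_{k-1}$ for $k>k_1$, and $V_{k_1}\le E^{2k_1+1}$. Taking the least $k$ with $E^{2k+1}\ge T$ gives (b), provided $C_1\ge2k_1+2$. ∎

**2.2. Fractional moments.**

*Proof of Lemma 2.3.* Put $\tau=E^2/100$. Suppose first that $w\ge\tau$, and let $\delta\in[\eta,1]$. Apply (1.4), using (b) if $\delta\ge T_0^{-2}$ and (a) otherwise. Since $e^{-\tau E^{-b}}\le T_0^{-2}$, we get
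$$\mathbb P(|\zeta-\Sigma(w)|\le\delta)\le C(E^{C_2}\delta)^{b/8}+Ce^{-\rho\tau/50}.$$
For $\operatorname{Im}\zeta\ge\eta$, this probability vanishes when $\delta<\eta$. As $s\le b/16$ and $\eta^{-s}\le e^{\rho\tau/50}$, integration in $\delta$ proves the second assertion of (c).

For arbitrary $w$, define
$$\Phi(w)=\sup_{\operatorname{Im}\zeta\ge\eta}\mathbb E\bigl[|\zeta-\Sigma(w)|^{-s}\mathbf 1_{|\Sigma(w)|>E/2}\bigr],\qquad\Phi=\mathbb E\Phi(\hat w)\le\eta^{-s}.$$
We have just shown that $\Phi(w)\le CE^{C_2s}\le CE^{\epsilon/2}$ for $w\ge\tau$.

We claim that, if $g=1/(z-\Sigma)$ has law $\mu$, $u\ge10/E$ and $\operatorname{Im}\zeta\ge\eta$, then
$$\mathbb E\bigl[|\zeta-g|^{-s}\mathbf 1_{|g|>u}\bigr]\le2u^{-2s}\Phi.\tag{2.2}$$
Indeed, $|g|>u$ forces $|\Sigma|>E/2$. If $|\zeta|\le u/2$, then $|\zeta-g|\ge|g|/2\ge u^2|z-\Sigma|/2$. Otherwise
$$|\zeta-g|=|\zeta|\,|g|\,|z-\zeta^{-1}-\Sigma|\ge\tfrac12u^2|z-\zeta^{-1}-\Sigma|,$$
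and $\operatorname{Im}(z-\zeta^{-1})\ge\eta$. This proves (2.2).

Now let $w<\tau$, and let $d$ be the degree of the root. The event $d>5\tau$ has probability at most $e^{-\tau}$, so it contributes at most $e^{-\tau/2}$ to $\Phi(w)$. If $d\le5\tau$ and $|\Sigma(w)|>E/2$, some child has $|g|>E/(2d)\ge10/E$. Condition on $d$ and on the other children, and apply (2.2). This gives
$$\Phi(w)\le e^{-\tau/2}+Cw(1+w)^{2s}E^{-2s}\Phi\qquad(w<\tau).\tag{2.3}$$
Averaging over $\hat w$, and using $2s\le\epsilon$, we find
$$\Phi\le e^{-\tau/2}+CE^{-2s}\Phi+CE^{\epsilon/2}\tau^{-1-\epsilon}.$$
Hence $\Phi\le CE^{-2-\epsilon}$, and $\mu(|g|>2/E)\le E^s\Phi\le E^{-2}$.

By (2.3), $\Phi(w)\le C$ for $w<\tau$. Since $\mathbb E|g_o|^s\le(E/2)^{-s}+\Phi(w)$, this completes (c). The bounds $\mathbb E[\hat w^2;\hat w<\tau]\le C\tau^{1-\epsilon}$ and $\mathbb E[\hat w;\hat w\ge\tau]\le C\tau^{-\epsilon}$ also give
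$$\mathbb E[\hat w\Phi(\hat w)]\le CE^{-\epsilon}.\tag{2.4}$$

For (d), the Mecke formula along the path $[o,v]$ gives
$$\mathbb E\sum_{|v|=n}|R_{ov}|^s=\mathbb E\bigl[\omega_0\cdots\omega_{n-1}|\det J|^{-s}\bigr].$$
Here $\omega_0=w$, and $\omega_1,\dots,\omega_n$ are independent copies of $\hat w$. The matrix $J$ is tridiagonal, with off-diagonal entries $-1$ and diagonal entries $z-\Sigma_i$. Given the weights, the $\Sigma_i$ are independent and distributed as $\Sigma(\omega_i)$.

Decompose according to the set $I=\{i:|\Sigma_i|>E/2\}$. The principal submatrix $J_{I^c}$ has all singular values at least $E/2-2\ge E/3$. Adding the indices of $I$ one at a time, we can write
$$\det J=\det J_{I^c}\prod_{i\in I}(\zeta_i-\Sigma_i).$$
Each $\zeta_i$ has imaginary part at least $\eta$, and depends only on the entries indexed by $I^c$ and by the earlier elements of $I$. Integrating in reverse order and summing over $I$, we obtain
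$$\mathbb E\bigl[|\det J|^{-s}\,\big|\,\omega\bigr]\le\prod_{i=0}^n\bigl((E/3)^{-s}+\Phi(\omega_i)\bigr).$$
By (2.4), the sum in (d) is at most $CwE^{\epsilon/2}(CE^{-s})^n\le wE^{1-sn/2}$. ∎

**Remark 2.4.** Suppose that Assumption 1.2 is dropped. In Step A, restrict instead to the event that there is one pair and no single point. This gives switches of mass $c^k$ at $\delta=E^{-2k-1}$. If $\eta\ge\exp(-c'\log^2E)$ with $c'$ small, all the masses needed exceed $E^{-b/4}$, which suffices for the proof of (b). For such $\eta$, the proof of Lemma 2.3 uses only (b), and one may take $s=\min\{b/16,\epsilon/(2C_2)\}$.

Below, imaginary parts are always at least $N^{-C}$. Part (a) is used only in regime (I) of Section 4, which does not occur for $E\ge e^{C\sqrt{\log N}}$. This proves Remark 1.8.

## 3. From the tree to the graph

Put $r_*=\log N/\sqrt{\log\log N}$, so that $C^{r_*}=N^{o(1)}$. Let $\mathcal B_r(x)$ be the rooted graph on $B_r(x)$ formed by the edges with an endpoint in its *interior* $B_{r-1}(x)$. Let $G^{(x)}$ be $G$ with the vertex $x$ deleted.

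**Lemma 3.1.**

*(i) Consider a graph on $[N]$ with independent edges of probabilities at most $2w_xw_y/W$. For every $K$ there is a constant $k_0$ such that, with $K$-high probability, the following holds for all $x$ and $r\le r_*$. We have*
$$\#B_r(x)+w(B_r(x))\le w_{\max}N^{o(1)}\le N^{1/2-a},$$
*and the breadth-first tree of $B_r(x)$ omits at most $k_0$ edges of the induced graph.*

*(ii) For $r\le r_*$, the ball $\mathcal B_r(y)$ in $G$ or $G^{(x)}$ can be coupled with the first $r$ generations of $\mathcal T_{w_y}$ so that they are isomorphic with probability at least $1-N^{-a}$.*

*(iii) Let $\mathcal B^1,\dots,\mathcal B^m$ be vertex-disjoint rooted graphs of total weight at most $N^{1/2-a}$, with roots $u_i$. In $G$ or $G^{(x)}$,*
$$\mathbb P\bigl(\mathcal B_r(u_i)=\mathcal B^i\text{ for all }i\bigr)\le2\prod_i\mathbb P\bigl(\mathcal B_r(u_i)=\mathcal B^i\bigr).$$

*Proof.* (i) Given $B_j(x)$ and $S_j(x)$, the quantity $\sum_{y\in S_{j+1}(x)}(1+w_y)$ is a sum of independent variables bounded by $Cw_{\max}$, with mean at most $Cw(S_j(x))$. By Chernoff's bound, it is at most $Cw(S_j(x))+Cw_{\max}\log^2N$, except with probability $e^{-\log^2N}$. Iteration gives the first claim.

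Breadth-first search tests only pairs containing an undiscovered vertex. The remaining pairs in the ball are independent, and the expected number of edges among them is $O(N^{-2a})$. More than $k_0$ of them are present with probability $O(N^{-2ak_0})$. A union bound concludes.

(ii) This is the branching process coupling of [NR]. When exploring a vertex $v$, couple $A_{vy'}$ with a Poisson variable of mean $w_vw_{y'}/W$. For undiscovered $y'$, they differ with probability $O((w_vw_{y'}/W)^2)$. For discovered or deleted $y'$, require the Poisson variable and any unrevealed edge to vanish. While the discovered weight is at most $N^{1/2-a}$, the step fails with probability $O(w_vN^{-1/2-a})$. Sum over $v$ and use (i).

(iii) The $i$-th event prescribes the pairs meeting the interior of $\mathcal B^i$. Two of these events share only the pairs joining their interiors, and both require these to be absent. As $(1-p_{vv'})^{-1}=1+w_vw_{v'}/W$, the ratio of the joint probability to the product is at most $\exp(N^{1-2a}/W)\le2$. ∎

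Fix a constant $K\ge1$, and let $\eta=N^{-K}$ and $\sqrt{\log N}\le E\le N$. Proposition 2.1 then applies with $L=K$.

For a ball $\mathcal B$ of radius $\ell$ with root $o$, let $\mathbf f$ be the unique vector supported in its interior that minimizes $\|(z-A)\mathbf f-\mathbf 1_o\|$. It depends only on $\mathcal B$ and $z$. Call $\mathcal B$ *good* if the minimum is at most $\eta^4$, and put $\tilde g(\mathcal B)=f_o$. If a good ball occurs around $o$ in a graph or tree with resolvent $R$, then
$$\|R\mathbf 1_o-\mathbf f\|\le\eta^3.\tag{3.1}$$

**Lemma 3.2.** *There is a constant $C_K$ such that the following holds for $C_K\log N/\log E\le\ell\le r_*$. On $\mathcal T_{w_y}$, the event*
$$N\sum_{|v|\in\{\ell-1,\ell\}}|R_{ov}|\le\eta^4$$
*has probability at least $1-\eta^{10}$. If it holds and the coupling of Lemma 3.1(ii) succeeds, then $\mathcal B_\ell(y)$ is good.*

*Proof.* By Proposition 2.1(d) and Markov's inequality, the event fails with probability at most $2N(N\eta^{-4})^sE^{1-s(\ell-1)/2}$. This is at most $\eta^{10}$ for large $C_K$.

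For the second claim, use the restriction of $R\mathbf 1_o$ to generations below $\ell$ as a test vector. Its error is $\sum_{u\text{ child of }v}R_{ou}$ at a vertex $v$ of generation $\ell-1$. It is $-R_{ov}$ at each child of such a vertex, and zero elsewhere. The ball has at most $N$ vertices, which gives the bound. ∎

Unless stated otherwise, we take $\ell=\lceil C_K\log N/\log E\rceil$.

## 4. The level spacing

In this section we prove Theorem 1.3(i). We use the following bound [BvH, Corollary 3.12 and Remark 3.13]. If $X$ is an $N\times N$ symmetric matrix with independent centred entries bounded by 1, and $\sum_y\mathbb EX_{xy}^2\le v$ for all $x$, then
$$\mathbb P(\|X\|\ge C\sqrt v+u)\le Ne^{-u^2/C},$$
with $C$ universal.

Since $\|\mathbb EA\|\le\kappa$, there is a universal $c_0>0$ such that, if $C_0$ is large, then with $\nu$-high probability
$$\bigl\|A|_{[N]\setminus H_E}\bigr\|\le E/2\quad\text{for all }E\ge\lambda_*-1,\qquad H_E:=\{x:w_x\ge c_0E^2\}.\tag{4.1}$$
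The union bound here involves at most $N+1$ distinct sets.

We treat two regimes separately:

- **(I)** $\lambda_*\le\lambda\le\exp((\log N)^{1/3})$, where we take $\eta=N^{-\nu-7}$.
- **(II)** Larger $\lambda$, where we take $\eta=N^{-K}$ with $K$ chosen below.

**4.1. Reduction to one vertex.** Assume (4.1). Suppose that $\lambda$ has another eigenvalue within distance $\eta$, counting multiplicity. Choose $E\in\eta\mathbb Z$ with $|E-\lambda|\le\eta$, and put $z=E+i\eta$.

By (4.1) and the eigenvalue equation, an eigenvector of $\lambda$ satisfies $\|\mathbf q|_{H_E^c}\|\le N\|\mathbf q|_{H_E}\|$. Thus $q_x^2\ge N^{-4}$ for some $x\in H_E$, and $|R_{xx}|\ge N^{-4}/(2\eta)$. Writing $R^{(x)}$ for the resolvent of $G^{(x)}$, the Schur complement formula gives
$$\Bigl|z-\sum_{y,y'}A_{xy}R^{(x)}_{yy'}A_{y'x}\Bigr|\le\delta:=2N^4\eta.\tag{4.2}$$
By interlacing, $E$ belongs to the set $\mathcal E_x$ of points of $\eta\mathbb Z$ within $2\eta$ of the spectrum of $G^{(x)}$. This set depends only on $G^{(x)}$ and has at most $5N$ elements.

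**4.2. Anticoncentration.** Fix $E$ and $x\in H_E$. Generate the edges at $x$ in two rounds. First form a set $Y$ containing each $y\ne x$ independently with probability $2p_{xy}$. Then keep $y\in Y$ if an independent Bernoulli$(1/2)$ variable $\xi_y$ equals 1.

Call $y\in Y$ *free* if its ball $\mathcal B_\ell(y)$ in $G^{(x)}$ is good and contains no other vertex of $Y$. By (3.1), the sum in (4.2) equals
$$Q_0+\sum_{y\text{ free}}\xi_y\,\tilde g(\mathcal B_\ell(y))+O(N^2\eta^3),$$
where $Q_0$ does not depend on the $\xi_y$ of free vertices.

Put $h(\mathcal B)=1-\frac14\bigl(1-\cos(t\operatorname{Re}\tilde g(\mathcal B))\bigr)$ for good balls, and $h(\mathcal B)=1$ otherwise. Then $h\in[1/2,1]$. Since $|\cos(u/2)|\le1-(1-\cos u)/4$, inequality (1.4) gives
$$\mathbb P\bigl((4.2)\mid G^{(x)},Y\bigr)\le C\delta\int_0^{1/\delta}\Pi(t)\,dt,\qquad\Pi(t):=\prod_{y\text{ free}}h(\mathcal B_\ell(y)).\tag{4.3}$$

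**Lemma 4.1.** *For every constant $K'$ and every $t\in[0,1/\delta]$,*
$$\mathbb E\Pi(t)\le w_x^C\exp\bigl(-w_x(\psi(t)/3-4N^{-a})\bigr)+O(N^{-K'}).$$

*Proof.* Apply Lemma 3.1(i), with radius $\ell+1$ around $x$, to the graph in which $x$ is joined to all of $Y$. At most $2k_0$ branches of the breadth-first tree meet an omitted edge. Hence, with $K'$-high probability, there is a set $X\subset Y$ with $\#X\le2k_0$ and the following property. The balls in $G^{(x)}$ of the vertices of $Y\setminus X$ are disjoint, contain no further vertex of $Y$, and have total weight at most $N^{1/2-a}$.

Since $w_x\ge\log N$, Chernoff's bound also gives $\#Y\le w_x^2$ with $K'$-high probability.

Let $\bar h_y=\mathbb Eh(\mathcal B_\ell(y))\in[1/2,1]$. Condition on $Y$, sum over $X$, and apply Lemma 3.1(iii). The contribution of the above event to $\mathbb E[\Pi(t)\mid Y]$ is at most
$$2(1+2w_x^2)^{2k_0}\prod_{y\in Y}\bar h_y.$$
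Let $\psi_y(t)=\mathbb E[1-\cos(t\operatorname{Re}g_o)]$ on $\mathcal T_{w_y}$. Lemma 3.2 and (3.1) give $1-\bar h_y\ge\psi_y(t)/4-2N^{-a}$. Finally,
$$\mathbb E\prod_{y\in Y}\bar h_y\le\exp\Bigl(-2\sum_{y\ne x}p_{xy}(1-\bar h_y)\Bigr).$$
The lemma follows from $p_{xy}\ge\frac23w_xw_y/W$ and $\sum_yw_y\psi_y/W=\psi$. ∎

*Proof of Theorem 1.3(i).* Define a deterministic set $S_E\subset[0,1/\delta]$ as follows. In regime (I), let $S_E=[0,T_0]$; here $T_0=N^{o(1)}$. In regime (II), let $S_E=\{t\le1/\delta:\psi(t)\le E^{-b}\}$.

Outside $S_E$ we have $\psi\ge\rho/50$ in regime (I), and $\psi>E^{-b}\ge N^{-a/2}$ in regime (II). As $w_x\ge c_0E^2$, Lemma 4.1 gives, in both cases,
$$\mathbb E\Pi(t)\le e^{-w_x\psi(t)/5}+O(N^{-K'})\qquad(t\notin S_E).$$

Multiply (4.3) by $\mathbf 1_{E\in\mathcal E_x}$, take expectations, and sum over $x$ and $E$. For the integral over $S_E$, use $\#\mathcal E_x\le5N$. For the rest, use that there are $O(N/\eta)$ values of $E$. The probability that (4.1) holds and some gap is at most $\eta$ is thus bounded by
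$$CN^2\delta\max_E\operatorname{Leb}(S_E)+CN^2\eta^{-1}\Bigl(\sup e^{-w_x\psi(t)/5}+N^{-K'}\Bigr),$$
where the supremum runs over $E$, $x\in H_E$ and $t\in[0,1/\delta]\setminus S_E$. Take $K'$ large.

In regime (I), the first term is $N^{-\nu-1+o(1)}$. The supremum is at most $N^{-c_0C_0\nu/500}$, so a universal $C_0$ makes the second term $O(N^{-\nu})$.

In regime (II), the first term is at most $CN^{2+C_1}\delta^{b/8}$ by Proposition 2.1(b). This is $O(N^{-\nu})$ for large $K$, since $C_1$ does not depend on $K$. The supremum is at most $e^{-E}$, which is smaller than every power of $N^{-1}$. ∎

## 5. Exponential decay of the eigenvectors

Let $K$ be the constant of Theorem 1.3(i). In this section $\eta=N^{-4(K+C_2+4)}$, and $\ell$ is the corresponding radius from Lemma 3.2.

Given $E$, call a vertex $u$ *regular* if $\mathcal B_\ell(u)$ is good and its vector satisfies $\|\mathbf f\|\le\eta^{-3/4}$. Otherwise call it *singular*.

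On the tree, $\|R\mathbf 1_o\|^2=|\operatorname{Im}g_o|/\eta$. By Proposition 2.1(c), $\mathbb P(|g_o|>\eta^{-1/4})\le CN^{-s}$. Together with Lemma 3.2 and (3.1), this gives a constant $\chi>0$ such that
$$\mathbb P(u\text{ is singular})\le N^{-3\chi}\qquad\text{for all }u.\tag{5.1}$$
Let $G_E$ be the spanning subgraph of $G$ formed by the edges with a singular endpoint.

**Lemma 5.1.** *There is a constant $C$ such that, with $\nu$-high probability, the following holds for all $E\in\eta\mathbb Z\cap[\sqrt{\log N},N]$ and all $u$. The component of $u$ in $G_E$ is contained in $B_{r_0-1}(u)$, where $r_0=C\ell$.*

*Proof.* Work on the event of Lemma 3.1(i). For a constant $m$, take $r_0=(k_0+1)(m(2\ell+3)+1)\le r_*$.

Suppose that the conclusion fails. Then a self-avoiding path of $G_E$ joins $u$ to $S_{r_0}(u)$ inside $B_{r_0}(u)$. Deleting its non-tree edges leaves at most $k_0+1$ paths in the breadth-first tree, each going first towards the root and then away from it. One of these outward pieces has length at least $m(2\ell+3)$, and it is a geodesic of $G$.

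Every edge of this geodesic has a singular endpoint. We can therefore select singular vertices $u_1,\dots,u_m$ on it, with successive distances $2\ell+1$ or $2\ell+2$, and at distance at least $\ell+1$ from its ends. Their balls are disjoint.

The geodesic crosses the $i$-th ball between two vertices $e_i,e_i'\in S_\ell(u_i)$. It joins $e_i'$ to $e_{i+1}$ by one or two edges, and it contains an edge before $e_1$ and an edge after $e_m'$. None of these connecting edges meets the interior of a ball, so they are independent of the balls.

Summing over a possible middle vertex, each connection has probability at most $(1+\kappa)w_{e_i'}w_{e_{i+1}}/W$. The two outer edges contribute $w_{e_1}w_{e_m'}$. By Lemma 3.1(iii), such a configuration exists with probability at most $2W((1+\kappa)\Theta)^m$, where
$$\Theta=\frac1W\sum_v\mathbb E\Bigl[\mathbf 1_{v\text{ singular}}\sum_{(e,e')}w_ew_{e'}\Bigr].$$
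The inner sum runs over the pairs in $S_\ell(v)$ that are the ends of a self-avoiding path of length $2\ell$ with midpoint $v$.

Let $Z=w(B_\ell(v))$. By (5.1), the event $Z\le N^\chi$ contributes at most $CN^{-\chi}$ to $\Theta$.

For the complementary event, fix a path $\gamma$ of length $2\ell$ with midpoint $v$. Every vertex of the ball outside $\gamma$ is joined to $\gamma$ by a self-avoiding path of length at most $\ell$ that uses no edge of $\gamma$. Hence
$$\mathbb E[Z\mid\gamma\subset G]\le w(\gamma)\sum_{j\le\ell}\kappa^j=w(\gamma)N^{o(1)}.$$
Markov's inequality for $Z^\epsilon$ gives
$$\mathbb P(Z>N^\chi\mid\gamma\subset G)\le N^{o(1)-\epsilon\chi}\sum_{y\in\gamma}w_y^\epsilon.$$
Also $W^{-1}w_ew_{e'}\mathbb P(\gamma\subset G)\le\prod_{y\in\gamma}(w_y^2/W)$. Summing over $\gamma$, the contribution of $Z>N^\chi$ is at most
$$N^{o(1)-\epsilon\chi}(2\ell+1)\kappa^{2\ell}\,\mathbb E\hat w^{1+\epsilon}.$$
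Thus $\Theta\le N^{-\epsilon\chi/2}$. A large constant $m$ now allows a union bound over $E$. ∎

*Proof of Theorem 1.3(ii).* Work on the events of part (i) and Lemma 5.1. Choose $E\in\eta\mathbb Z$ within $\eta$ of $\lambda$. If $v$ is regular, pairing $(z-A)\mathbf f-\mathbf 1_v$ with $\mathbf q$ gives
$$|q_v|\le\bigl(|z-\lambda|\,\|\mathbf f\|+\eta^4\bigr)\|\mathbf q|_{B_\ell(v)}\|\le2\eta^{1/4}\|\mathbf q|_{B_\ell(v)}\|.\tag{5.2}$$

Put $r_1=r_0+\ell$. Call $u$ a *peak* if $|q_u|>N^{-2}\|\mathbf q|_{B_{r_1}(u)}\|$. Let $u$ be a peak and $S$ its component in $G_E$.

The vector $(A-\lambda)(\mathbf q|_S)$ involves only the values of $\mathbf q$ at the endpoints of edges leaving $S$. These endpoints are regular and lie in $B_{r_0}(u)$. By (5.2),
$$\|(A-\lambda)(\mathbf q|_S)\|\le2N^{3/2}\eta^{1/4}\|\mathbf q|_{B_{r_1}(u)}\|\le2N^{-K-1/2}\|\mathbf q|_S\|.$$
By part (i), the component of $\mathbf q|_S$ orthogonal to $\mathbf q$ has norm at most $2N^{-1/2}\|\mathbf q|_S\|$. Since $\langle\mathbf q,\mathbf q|_S\rangle=\|\mathbf q|_S\|^2$, we conclude that $\|\mathbf q|_S\|^2\ge1-4/N$.

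So the balls of radius $r_1$ around any two peaks intersect. The vertex $x$ is a peak, and hence there is no peak outside $B_{2r_1}(x)$. For $r\ge2r_1$ this implies
$$\|\mathbf q|_{B_r(x)^c}\|\le N^{-1}\|\mathbf q|_{B_{r-r_1}(x)^c}\|.$$
Iteration gives $\|\mathbf q|_{B_r(x)^c}\|\le N^{2-r/r_1}$ for all $r\ge0$. Finally, $r_1\le C\log N/\log\lambda$. ∎

## 6. Localization at a single vertex

We now prove Theorem 1.4. The aim is to show that, on the tree, the spectral measure of a heavy root puts mass close to $1/2$ in a polynomially small interval. The level spacing then identifies an eigenvector.

Let $K$ be the constant of Theorem 1.3 for $\nu=1$. Put
$$w=w_x,\quad\Lambda=\sqrt w,\quad\gamma=\epsilon/4,\quad\eta=\tfrac12N^{-K-1},\quad J=\{E:|E-\Lambda|\le\Lambda^{1-\gamma/2}\}.$$
Use Proposition 2.1 with $L=7(K+1)$, and let $s$ be its exponent. Set $\delta_0=\Lambda^{-10/s}$ and $\mathcal D=\{2^k\eta:k\ge0\}\cap(0,\delta_0]$.

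**6.1. Resonant energies of a branch.** For $\delta\in\mathcal D$, consider the intervals $I=[k\delta,(k+1)\delta)$ contained in $[\Lambda/2,2\Lambda]$. Call $I$ *heavy* for a rooted tree if the spectral measure at its root gives $I$ mass greater than $\delta^4$.

**Lemma 6.1.** *The expected number of heavy intervals of length $\delta$ for $\mathcal T$ is at most $\delta^{-s/2}$.*

*Proof.* Let $g^{(n)}$ be the Green function at the root of the tree truncated at generation $n$. At $z=E+i\delta^6$, the resolvent identity and the trivial bound give
$$|g_o-g^{(n)}|\le2\delta^{-6}\min\Bigl\{1,\sum_{|v|=n+1}|R_{ov}|\Bigr\}.$$
By Proposition 2.1(d), we have $\mathbb E|g_o-g^{(n)}|\le\delta^6$ for $n=\lceil C\log(1/\delta)/\log\Lambda\rceil$.

If $I$ lies at distance at least $\delta$ from the spectrum of the truncated tree, then
$$\sigma_o(I)\le2\int_I|\operatorname{Im}g_o(E+i\delta^6)|\,dE\le2\delta^5+2\int_I|g_o-g^{(n)}|\,dE.$$
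So the expected number of such heavy intervals is $O(\Lambda\delta^2)$. The number of other intervals is at most four times the size of the truncated tree. That size has expectation at most $C^n\le C\delta^{-C/\log\Lambda}$, which proves the lemma. ∎

On $\mathcal T_w$, let $X$ be the union of the closed $\delta$-neighbourhoods of all heavy intervals, over $\delta\in\mathcal D$ and over the subtrees of all children of the root. Define the probability measure
$$\sigma^\eta(dE)=\pi^{-1}|\operatorname{Im}g_o(E+i\eta)|\,dE.$$

Let $E_I$ be the midpoint of $I$. Since $\eta\le\delta$, comparison of Poisson kernels bounds the $\sigma^\eta$-mass of the $\delta$-neighbourhood of $I$ by
$$C\delta|g_o(E_I+i\delta)|\le C\delta^s|g_o(E_I+i\delta)|^s.$$
By the Mecke formula, we may condition on the subtree of the child in question, while the other children still contribute an independent copy of $\Sigma(w)$. Proposition 2.1(c) then bounds the conditional expectation of $|g_o(E_I+i\delta)|^s$ by $\Lambda$. By Lemma 6.1,
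$$\mathbb E\sigma^\eta(X)\le Cw\Lambda\sum_{\delta\in\mathcal D}\delta^{s/2}\le C\Lambda^{-2}.\tag{6.1}$$

**6.2. Concentration of the spectral measure.** Let $d$ be the degree of the root of $\mathcal T_w$. For a constant $j$, let $\Omega$ be the event on which:

- $|d-w|\le w^{2/3}$;
- $\sigma^\eta(X)\le\Lambda^{-1}$;
- every vertex of generations $1,\dots,j$ has at most $w^{1-\gamma}$ children.

By Chebyshev's inequality, (6.1) and (1.2),
$$\mathbb P(\Omega^c)\le Cw^{-1/3}+Cw^{1-(1-\gamma)(1+\epsilon)}\le w^{-c}.$$

**Lemma 6.2.** *If $j$ is large, then on $\Omega$ there is $t\in J$ with $2\eta|\operatorname{Im}g_o(t+2i\eta)|\ge1/2-\Lambda^{-c}$.*

*Proof.* Let $\sigma=\sum_y\sigma_y$, where $y$ runs over the children of the root. A tree with at most $\Delta$ children per vertex has norm at most $2\sqrt\Delta$. Thus $\int t^{2j}d\sigma_y\le(2\Lambda^{1-\gamma})^{2j}$. For a large constant $j$, it follows that
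$$\sigma\bigl(|t|>\Lambda^{1-\gamma/2}\bigr)\le\delta_0^3.$$

Let $E\in J\setminus X$, and consider
$$F(E)=\int\frac{\sigma(dt)}{(t-E)^2+\eta^2}.$$
The region $|t|\le\Lambda^{1-\gamma/2}$ contributes at most $1+\Lambda^{-c}$. Outside it, the points with $\max\{|t-E|,\eta\}\ge\delta_0/2$ contribute at most $4\delta_0$. As $E\notin X$, the remaining points contribute at most $\sum_{\delta\in\mathcal D}4\delta^{-2}\cdot3d\delta^4\le\delta_0$. Hence $F(E)\le1+\Lambda^{-c}$.

The measure $\sigma_o$ is symmetric. Counting closed walks of length four gives $\int(t^2-d)^2d\sigma_o\le dw^{1-\gamma}$. Consequently, both $\sigma_o(J)$ and $\sigma^\eta(J\setminus X)$ are at least $1/2-\Lambda^{-c}$.

The recursion for $g_o$ gives $|\operatorname{Im}g_o|=\eta|g_o|^2(1+F)$ at $E+i\eta$. Using the symmetry, we obtain
$$\frac\eta\pi\int_{\mathbb R}|g_o(E+i\eta)|^2\,dE\ge2\int_{J\setminus X}\frac{d\sigma^\eta}{1+F}\ge\frac12-\Lambda^{-c}.$$
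By a residue computation, the left side equals
$$\iint\frac{4\eta^2\,\sigma_o(dt)\sigma_o(dt')}{(t-t')^2+4\eta^2}=\int2\eta|\operatorname{Im}g_o(t+2i\eta)|\,\sigma_o(dt).$$
The last integrand is even and at most 1, and $\sigma_o(J\cup-J)\ge1-\Lambda^{-c}$. The lemma follows. ∎

*Proof of Theorem 1.4.* Put $\eta_1=2\eta=N^{-K-1}$. Couple the ball around $x$ with $\mathcal T_w$, using the radius that Lemma 3.2 assigns to the energy $\Lambda/2$ and the imaginary part $\eta_1$.

Apply that lemma on a grid of mesh $\eta_1^2$ in $J\cup-J$. Green functions at imaginary part $\eta_1$ are $\eta_1^{-2}$-Lipschitz. So (3.1) shows that, with probability at least $1-2N^{-a}$, we have $D_x=d$ and
$$|R_{xx}(E+i\eta_1)-g_o(E+i\eta_1)|\le3\qquad(E\in J\cup-J).$$
Intersect this event with $\Omega$ and with the event of Theorem 1.3. The intersection has probability at least $1-w^{-c}$.

Let $(\lambda_i,\mathbf q_i)$ be the eigenpairs of $A$, and let $t$ be given by Lemma 6.2. For either sign,
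$$\sum_i\frac{\eta_1^2\,\mathbf q_i(x)^2}{(\lambda_i\mp t)^2+\eta_1^2}\ge\frac12-\Lambda^{-c}.$$
At most one eigenvalue lies at distance less than $N^{-K}/2$ from $\pm t$, and all the others together contribute at most $4N^{-2}$. Thus there is such an eigenvalue $\lambda_\pm$, and its eigenvector satisfies $\mathbf q_\pm(x)^2\ge1/2-\Lambda^{-c}$.

Finally, the eigenvalue equation at $x$ gives
$$\langle\mathbf q_\pm,\mathbf v_\pm(x)\rangle=\frac{\mathbf q_\pm(x)}{\sqrt2}\Bigl(1\pm\frac{\lambda_\pm}{\sqrt{D_x}}\Bigr).$$
Since $\pm\lambda_\pm/\sqrt{D_x}=1+O(\Lambda^{-c})$, the theorem follows. ∎

## A. Proof of Proposition 1.5

Let $Q=\{y:1/(2M)\le w_y\le4\kappa\}$. By (1.2), $w(Q)\ge W/4$, and so $\#Q\ge cN$. Let $X$ be the number of connected components that are stars with a centre of weight in $[k,2k]$ and $k$ leaves in $Q$.

Since $1-p_{xy}\ge e^{-w_xw_y/W}$, a given such star is a component with probability at least $(ck/N)^ke^{-Ck}$. Therefore
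$$\mathbb EX\ge N^{9/10}\binom{\#Q}{k}(ck/N)^ke^{-Ck}\ge N^{9/10}e^{-C'k}\ge N^{2/3},$$
provided that $k/\log N$ is small enough.

Two distinct stars can both be components only if they are disjoint. As in Lemma 3.1(iii), their joint probability is then at most $e^{Ck^2/N}$ times the product of their probabilities. Hence $\operatorname{Var}X\le\mathbb EX+o((\mathbb EX)^2)$, and $X\ge N^{1/2}$ with probability $1-o(1)$.

The vector $X^{-1/2}\sum_x\mathbf v_+(x)$, where $x$ runs over the centres of these stars, is the required eigenvector. ∎
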